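\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Stable Thermal Solitons in Neutral Ion Gases:\\ Exact Transonic Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved here that a heat conducting gas with heating and cooling can carry stable thermal solitons. The full one-dimensional inviscid equations are used, with no assumption of constant pressure. Every smooth moving soliton must cross the sonic point, whatever the heating function. Exact solitons of finite amplitude and positive temperature are obtained for any conductivity law. For an explicit family of heating functions with a parameter $d>1$, which satisfy all of Field's criteria, the small solitons are nonlinearly asymptotically stable if $d<(12\gamma+19)/21$, and have a growing mode if $d$ exceeds this value. Stability persists under small changes of the heating function.
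\end{abstract}

\section{Introduction}

Heating, radiative cooling and thermal conduction together control the structure of dilute gases. A uniform state of such a gas is stable when it satisfies the three criteria of Field [1]. Nonlinear structures have mostly been studied at constant pressure, where one finds moving fronts and unstable stationary pulses [2,3]. In this approximation Mirza [4] proposed moving thermal solitons. Their temperature, however, is proportional to $\tanh^2$ and vanishes at the centre, so that the density is infinite there, and their stability was not examined.

Other solitary waves are known in this setting. Ferrara and Shchekinov [5] argued from the phase plane that the inviscid equations admit soliton-like solutions. Shock-fronted pulses occur in gases which violate the isentropic criterion [6], and asymptotic $\sech^2$ waves occur in reacting gases [7]. We know of no proof that a smooth thermal soliton is stable. The difficulty is that the wave must draw energy from a medium which damps all small disturbances. For the related viscous St.~Venant equations, Barker et al.\ [8] found numerically solitary waves with stable point spectrum on an unstable background, and asked whether the point spectrum and the background can both be stable.

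In this work we prove that they can in a conducting gas. We first show that moving solitons are necessarily transonic (Theorem 1), and construct exact ones (Theorem 2). The main result, Theorem 3, gives their nonlinear asymptotic stability, with an explicit threshold, for an open set of heating functions.

The exact orbit is an invariant algebraic curve of a cubic Li\'enard equation, a class studied in [9]. We use the Evans function, the exponential weights and the Korteweg--de Vries (KdV) eigenfunctions of Pego and Weinstein [10], a KdV limit of the kind used in [11], Evans' relation between stability and transversality [12], and Kawashima's compensated energies [13].

\section{Basic Equations}

We choose units in which the undisturbed gas has $\rho=T=p=1$, and write the specific volume as $V=1/\rho=1-w$. In the Lagrange mass variable $\eta$ the balance laws are
\begin{equation}
w_t+v_\eta=0,\qquad v_t+p_\eta=0,\qquad c_vT_t+pv_\eta=(\kappa T_\eta)_\eta+q(w,T). \label{gas}
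\end{equation}
Here $p=T/V$, $c_v=1/(\gamma-1)$ with $\gamma>1$, $\kappa=\lambda(T)/V$, and $q$ is the net heating per unit mass. The conductivity $\lambda>0$ and the function $q$ are smooth. A neutral gas has $\lambda\propto\sqrt T$, but this will not be needed. We put $U=(w,v,T)$ and $U_0=(0,0,1)$, and assume $q(U_0)=0$. A subscript $0$ on a coefficient denotes its value at $U_0$.

Write the linear part of $q$ as $-N_0(\delta p-c_e^2\,\delta w)$, so that $c_e$ is the sound speed in thermal equilibrium. Disturbances $e^{\varsigma t+i\ell\eta}$ of $U_0$ then obey
\begin{equation}
c_v\varsigma^3+(N_0+\kappa_0\ell^2)\varsigma^2+c_v\gamma\ell^2\varsigma+\ell^2(N_0c_e^2+\kappa_0\ell^2)=0. \label{disp}
\end{equation}
Field's isochoric, isobaric and isentropic criteria together read
\begin{equation}
N_0>0,\qquad 0<c_e^2<\gamma. \label{field}
\end{equation}
By the Routh--Hurwitz test they give $\re\varsigma<0$ for all real $\ell\neq0$. This remains true when $c_e^2=\gamma$.

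By a \emph{moving soliton} we mean a nonconstant $C^2$ solution depending on $\xi=\eta-mt$, with $m>0$ and $V,T>0$, such that $U\to U_0$ and $T'\to0$ as $|\xi|\to\infty$. Primes on such functions denote $\partial_\xi$. The first two equations of (\ref{gas}) place the wave on the Rayleigh line
\begin{equation}
v=mw,\qquad p=1+m^2w,\qquad T=(1-w)(1+m^2w). \label{ray}
\end{equation}
Along this line $dT/dw=\Delta:=m^2V-p$, and the Mach number of the gas relative to the wave is given by $M^2=m^2V/(\gamma p)$. The energy equation becomes
\begin{equation}
(Kw')'+fw'+q=0, \label{prof}
\end{equation}
where $K$ and $f$ are the functions of $w$ obtained by inserting (\ref{ray}) in
\begin{equation}
K=\kappa\Delta=\kappa p(\gamma M^2-1),\qquad f=mc_v(m^2V-\gamma p)=mc_v\gamma p(M^2-1). \label{Kf}
\end{equation}

\section{Soliton Wave Analysis}

\paragraph{A necessary condition.}
The function $K$ vanishes at a single value $w_*$. Multiplying (\ref{prof}) by $Kw'$ gives
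\begin{equation}
\Gamma'=-fKw'^2,\qquad \Gamma=\tfrac12(Kw')^2+\int_{w_*}^{w}Kq\,dw. \label{bal}
\end{equation}
On the open set $\Omega=\{\xi:\gamma M^2<1\}$ we have $fK>0$, so $\Gamma$ is nonincreasing there. Also $\Gamma=0$ at each finite end point of a component of $\Omega$, and $\Gamma$ has the same limit $\Gamma_\infty$ at $\pm\infty$.

It follows that $\Gamma$ is constant on each component. This is immediate for a bounded component, for $\Omega=\mathbb R$, and when $w_*=0$, since then $\Gamma_\infty=0$. In the remaining case there are two unbounded components, which give $\Gamma_\infty\ge0$ and $\Gamma_\infty\le0$ respectively. Hence $w$ is constant on each component. This is impossible, since either $w=w_*$ at an end point or the whole wave is constant. Thus $\Omega$ is empty and $K\ge0$. Finally $\int fKw'^2d\xi=0$, so $f$ must take both signs. We have proved:

\begin{theorem}
For any conductivity and any heating function, a moving soliton has $M\ge\gamma^{-1/2}$ everywhere, and contains both points with $M<1$ and points with $M>1$.
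\end{theorem}

In particular there are no highly subsonic moving solitons. In the constant pressure equation of [4] the same multiplication shows that the speed times $\int\lambda T'^2/T\,d\xi$ is zero. This explains why the moving profiles found there had to reach $T=0$.

\paragraph{Exact solitons.}
Where $K>0$ we set $d\xi=K\,dz$, and we parametrize the speed by a number $A\ne0$:
\begin{equation}
m^2=\frac{\gamma}{1-\frac47(\gamma+1)A},\qquad b=\tfrac17c_v(\gamma+1)m^3. \label{mb}
\end{equation}
Equation (\ref{prof}) becomes
\begin{equation}
w_{zz}+fw_z+g=0,\qquad f=b(4A-7w),\qquad g=Kq. \label{lien}
\end{equation}
With $S=\sech^2x$ and $\tau=\tanh x$, we seek $w=AS$, where $dx/dz=k(1+\epsilon\tau)$, $k>0$ and $0<|\epsilon|<1$. Then $f=bA(7\tau^2-3)$ and
\begin{align*}
w_z&=-2kw\tau(1+\epsilon\tau),\\
w_{zz}&=-2k^2w\left[1-3\tau^2+\epsilon\tau(3-7\tau^2)+2\epsilon^2\tau^2(1-2\tau^2)\right].
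\end{align*}
The terms of (\ref{lien}) odd in $\tau$ cancel when $k\epsilon=bA$. The even terms give $g=2k^2w(1-3\tau^2)(1-\epsilon^2\tau^2)$, that is,
\begin{equation}
g=2b^2w(3w-2A)(B+w),\qquad B=A(1-\epsilon^2)/\epsilon^2. \label{g}
\end{equation}

\begin{theorem}
Suppose that $m^2>0$ in (\ref{mb}), and that $V,p,\Delta>0$ on the segment of the Rayleigh line between $w=0$ and $w=A$. Let $0<|\epsilon|<1$ and $k=bA/\epsilon>0$. If $q=g/K$ on this segment, then (\ref{gas}) has the moving soliton $\bar U$ given by (\ref{ray}) and
\begin{equation}
w=A\sech^2x,\qquad \eta-mt=\int_0^x\frac{K(A\sech^2x')}{k(1+\epsilon\tanh x')}\,dx'. \label{sol}
\end{equation}
\end{theorem}

For $\gamma=5/3$ the conditions on $A$ reduce to $-7/16<A<7/19$. Both compression and rarefaction solitons of finite amplitude therefore occur. As $A\to-7/16$ the Mach number at infinity tends to $\gamma^{-1/2}$, so the bound in Theorem 1 is sharp.

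\paragraph{The heating function.}
The values of $q$ off the Rayleigh line do not affect the soliton, but they decide its stability. From now on $\epsilon>0$ is small, $A=\epsilon^2$, $B=1-\epsilon^2$ and $k=b\epsilon$. For a fixed number $d>1$ we take, near $U_0$,
\begin{equation}
\begin{gathered}
q=h(w)-N(w)\,(p-1-m^2w),\\
h=\frac{2b^2w(3w-2\epsilon^2)(1-\epsilon^2+w)}{K(w)},\qquad N=\frac{mc_vb\,(1-d\epsilon^2)}{K(w)}.
\end{gathered}\label{q}
\end{equation}
This function is smooth on a fixed neighbourhood of $U_0$, uniformly in $\epsilon$. Since $c_e^2=m^2+h_w(0)/N_0$ and $m^2-\gamma=4b\epsilon^2/(mc_v)$, we find
\begin{equation}
\gamma-c_e^2=(m^2-\gamma)\frac{(d-1)\epsilon^2}{1-d\epsilon^2}. \label{ce}
\end{equation}
Thus (\ref{field}) holds, and also $c_e^2>1$. From (\ref{sol}), $dx/d\xi$ is of order $\epsilon$ and $|\partial_\xi^n(\bar U-U_0)|\le C_n\epsilon^{2+n}S$. The tails behave as $e^{\mu_-\xi}$ at $+\infty$ and as $e^{\mu_+\xi}$ at $-\infty$, where
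\[
\mu_-=-2k(1+\epsilon)/K_0,\qquad \mu_+=2k(1-\epsilon)/K_0.
\]

We write (\ref{gas}) in the moving frame as $U_t=\mathcal N(U)$. Let $\|\cdot\|$ and $\|\cdot\|_n$ be the norms of $L^2$ and $H^n$, and let $H^n_a$ have the norm $\|W\|_{n,a}=\|e^{a\xi}W\|_n$, with $a>0$ small. The linearization $L$ of $\mathcal N$ at $\bar U$ acts on $W=(\phi,u,\theta)$ in $H^1_a$, with domain $H^2_a\times H^2_a\times H^3_a$. We now locate its spectrum, and then treat the nonlinear problem.

\paragraph{High frequencies.}
Consider the system
\begin{equation}
\begin{gathered}
\phi_t-c\phi'+u'=F_1,\qquad u_t-cu'+p_w\phi'+p_T\theta'=F_2,\\
c_v(\theta_t-c\theta')+pu'-(\kappa\theta')'=F_3.
\end{gathered}\label{lin}
\end{equation}
Here $|c(t)|\le2\sqrt\gamma$, and the coefficients are evaluated at a state $U^*(\xi,t)$ with $|U^*-U_0|+|U^*_\xi|+|U^*_t|\le\delta_1$. Put $\|F\|_*=\|F_1\|_1+\|F_2\|_1+\|F_3\|$ and
\[
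\mathcal E_1=\tfrac12\int\left(p_w\phi'^2+u'^2+c_v\theta'^2/T^*\right)d\xi.
\]
Because $p_T=p/T$, the terms in $\dot{\mathcal E}_1$ with second derivatives of $\phi$ and $u$ combine into exact derivatives multiplied by slowly varying coefficients. Integration by parts gives, for small $\delta_1$,
\begin{align*}
\dot{\mathcal E}_1&\le-\tfrac12\kappa_0\|\theta''\|^2+C\delta_1\|W'\|^2+C\|F\|_*(\|W'\|+\|\theta''\|),\\
\frac d{dt}\int\theta u'&\le-\frac{\|u'\|^2}{2c_v}+C\left(\|\theta''\|^2+\|\theta'\|\|W'\|+\|F\|_*^2\right),\\
\frac d{dt}\int u\phi'&\le-\tfrac12\|\phi'\|^2+C\left(\|u'\|^2+\|\theta'\|^2+\|F\|_*^2\right),\\
\frac d{dt}\|W\|^2&\le C\|W\|\left(\|W'\|+\|\theta''\|+\|F\|_*\right).
\end{align*}
Let $\mathcal E=\|W\|^2+\mathcal E_1+\iota^2\int\theta u'+\iota^3\int u\phi'$. We fix $\iota$ small and then $\delta_1$ small, and use $\|\theta'\|^2\le\|\theta\|\|\theta''\|$. Then $\mathcal E$ is equivalent to $\|W\|_1^2$, and
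\begin{equation}
\dot{\mathcal E}+c_0\left(\|W\|_1^2+\|\theta\|_2^2\right)\le C\left(\|W\|^2+\|F\|_*^2\right), \label{damp}
\end{equation}
with $c_0>0$ and $C$ depending only on $\gamma$ and $\lambda$. For complex solutions we add the real and imaginary parts.

If $(\sigma-L)W=F$, then $e^{\sigma t+a\xi}W$ solves (\ref{lin}) with $U^*=\bar U$. Apart from the forcing, its right side has $*$-norm at most $C\|W\|_{0,a}+C(\epsilon+a)\|W\|_{1,a}$, times $|e^{\sigma t}|$. For $\re\sigma\ge0$, (\ref{damp}) therefore gives
\[
\|W\|_{1,a}+\|\theta\|_{2,a}\le C(\|W\|_{0,a}+\|F\|_{1,a}).
\]
The equation itself gives $|\sigma|\|W\|_{0,a}\le C(\|W\|_{1,a}+\|\theta\|_{2,a}+\|F\|_{0,a})$. Hence there is $\sigma_0$, independent of small $\epsilon$ and $a$, such that
\begin{equation}
\|W\|_{1,a}\le C\|(\sigma-L)W\|_{1,a}\qquad(\re\sigma\ge0,\ |\sigma|\ge\sigma_0). \label{hf}
\end{equation}

\paragraph{Bounded frequencies.}
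Let $j=u-m\phi$ and $\pi=\delta p-m^2\phi$, and let $y$ be the perturbation of $\kappa T'+m(c_vT+v^2/2)-pv$. Then $\phi=(\theta-V\pi)/\Delta$. Using $mv-p=-1$ on the soliton, we can write $LW=\sigma W$ as
\begin{equation}
\begin{aligned}
\kappa\theta'&=y-f\phi-(mc_vV-v)\pi+j-T'\,\delta\kappa,\\
y'&=\sigma\left(c_v\theta+v(j+m\phi)\right)-h_w\phi+N\pi,\\
\pi'&=-\sigma(j+2m\phi),\qquad j'=-\sigma\phi,
\end{aligned}\label{ode}
\end{equation}
with $\delta\kappa=\kappa_w\phi+\kappa_T\theta$. This has the form $Y'=(\mathbb A+\mathbb B(\xi))Y$ for $Y=(\theta,y,\pi,j)$, where $\mathbb A$ is constant and $\mathbb B$ decays exponentially.

The eigenvalues $\mu$ of $\mathbb A$ solve (\ref{disp}) with $i\ell=\mu$ and $\varsigma=\sigma-m\mu$. For $\re\sigma\ge0$, $\sigma\ne0$, none is imaginary, even when $\epsilon=0$. For large positive $\sigma$ they are asymptotic to $\sigma/(m\pm1)$ and $\pm(c_v\sigma/\kappa_0)^{1/2}$. At $\sigma=0$ they are $\mu_-,0,0,\mu_+$. So for $\re\sigma\ge0$ exactly one eigenvalue, $\mu_1$, has negative real part.

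Let $Y_0$ and $Y_0^*$ be its right and left eigenvectors, with $Y_0^*Y_0=1$. The solution decaying at $+\infty$ is $Y^+=e^{\mu_1\xi}Z$, where
\[
Z(\xi)=Y_0-\int_\xi^\infty e^{(\mathbb A-\mu_1)(\xi-\xi')}\,\mathbb B(\xi')Z(\xi')\,d\xi'.
\]
The exponential is bounded, so iteration converges on the whole line. As $\xi\to-\infty$,
\begin{equation}
Z\to D(\sigma)Y_0,\qquad D(\sigma)=1-\int Y_0^*\,\mathbb BZ\,d\xi. \label{D}
\end{equation}
This is the Evans function [10]. It is unchanged by constant rescalings of $\xi$ and $Y$. It is analytic in $\sigma$, and continuous in $\mathbb A$ and in $\mathbb B\in L^1$, wherever $\mu_1$ is simple and has strictly the least real part.

For $\re\sigma\ge0$, $|\sigma|\le\sigma_0$, we put $r=\epsilon+|\sigma|^{1/3}$ and scale
\[
X=r\xi,\qquad \sigma=r^3\hat\sigma,\qquad y=r\hat y,\qquad \pi=r^2\hat\pi,\qquad j=r^2\hat j.
\]
Up to linear terms with coefficients $O(r)$, (\ref{ode}) becomes
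\begin{equation}
\kappa\theta_X=\hat y,\quad \hat y_X=-\frac{h_w}{r^2}\phi+N\hat\pi,\quad \hat\pi_X=-2m\hat\sigma\phi,\quad \hat j_X=-\hat\sigma\phi,\quad \phi=\frac\theta\Delta. \label{sc}
\end{equation}
The scaled constant matrix depends continuously on $(r,\epsilon/r,\hat\sigma)$, which lie in a compact set once we include $r=0$ and $\epsilon=0$. At $r=0$ its eigenvalues are $0$ and the roots of
\[
K_0\mu^3-4b^2K_0^{-1}(\epsilon/r)^2\mu+2mN_0\hat\sigma=0.
\]
Exactly one root has negative real part. Indeed, for $\re\hat\sigma>0$ no root is imaginary, and the count is clear for real $\hat\sigma$. For imaginary $\hat\sigma$ one root is imaginary, and the other two have opposite nonzero real parts.

By compactness, $\re\mu_1\le-c_1r$ for some $c_1>0$, and the scaled eigenvectors and the exponential above are uniformly bounded. The scaled matrix $\mathbb B$ is $O((\epsilon/r)^2S)$, and $\int S\,dX=O(r/\epsilon)$. Therefore
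\[
|D(\sigma)-1|\le C\epsilon/r,
\]
and all zeros of $D$ in the half disc satisfy $|\sigma|\le C\epsilon^3$.

In this last region we use instead $r=b\epsilon/K_0$. As $\epsilon\to0$, we have $x\to X$ and $h_w/r^2\to K_0(12\sech^2X-4)$, and the scaled $\mathbb B$ converges in $L^1$ by dominated convergence. In the limit $\hat j$ decouples, and (\ref{sc}) is the linearized KdV equation
\[
\Lambda\phi=\left(-\phi_{XX}+4\phi-12\sech^2X\,\phi\right)_X,\qquad \Lambda=2mN_0\hat\sigma/K_0.
\]
It has the solution $\phi=\partial_X[e^{\mu X}(\mu-2\tanh X)^2]$ when $\Lambda=\mu(4-\mu^2)$ [10]. Comparing its two ends gives
\[
D\to\left(\frac{\mu+2}{\mu-2}\right)^2,
\]
where $\mu$ is the root of least real part. The convergence is uniform on bounded parts of $\re\Lambda\ge0$ and on a small disc about $\Lambda=0$.

The limit has a double zero at $\Lambda=0$, has no other zero, and is positive at other real $\Lambda$. By Hurwitz's theorem $D$ has exactly two zeros in the small disc, and no others with $\re\sigma\ge0$, $|\sigma|\le\sigma_0$. One is $\sigma=0$, since $L\bar U'=0$. The other, $\sigma_1$, is real by conjugation symmetry. On the real diameter of the disc $D$ equals $\sigma(\sigma-\sigma_1)$ times a positive function, so
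\begin{equation}
\operatorname{sign}\sigma_1=-\operatorname{sign}D_\sigma(0). \label{s1}
\end{equation}
We now fix $a>0$ smaller than both $c_1\epsilon$ and $\mu_+$.

\paragraph{The remaining eigenvalue.}
For a function $w$ and a speed $c$, let $U[w,c]$ be given by (\ref{ray}) with $c$ in place of $m$. Let $\Phi(w,c)$ be the corresponding left side of (\ref{prof}), with the heating function (\ref{q}) held fixed. Then
\[
\mathcal N(U[w,c])+(c-m)U[w,c]'=(0,0,\Phi/c_v).
\]
Suppose that $LW=-\bar U'$ and that $W$ decays at $+\infty$. Integrating the first two components shows that $W$ is the variation of $U[w,c]$ with $\delta c=1$ and some $\delta w=\chi$. The third component is then
\begin{equation}
(K\chi)''+(f\chi)'+h_w\chi+G=0, \label{chi}
\end{equation}
where
\[
G=\partial_c\Phi=2m\left(\frac{(\lambda(T)wV)'}{V}\right)'+\left(2c_v\gamma+\frac{3f}m\right)w'-2mNw.
\]
Let $E=\exp\int_0^zf\,dz$ and $\psi=Ew_z$. Since $\psi'=-Eh$, this function solves the adjoint equation $K\psi''-f\psi'+h_w\psi=0$. It decays at both ends, and $\psi\sim C_1e^{-\mu_-\xi}$ at $-\infty$ with $C_1>0$. Multiplying (\ref{chi}) by $\psi$ and integrating,
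\begin{equation}
J:=\int\psi G\,d\xi=\lim_{\xi\to-\infty}\left[\psi(K\chi)'-\psi'K\chi+f\psi\chi\right]. \label{J}
\end{equation}

Normalize $Y^+$ so that the corresponding solution $W^+$ equals $\bar U'$ at $\sigma=0$. Its first component is then asymptotic to $-C_2e^{\mu_-\xi}$ at $+\infty$, with $C_2>0$. We may take $W=-\partial_\sigma W^+|_{\sigma=0}$ above. By (\ref{D}) and $D(0)=0$, $\chi e^{-\mu_-\xi}\to C_2D_\sigma(0)$ at $-\infty$, and the behaviour of $\chi'$ follows from (\ref{ode}). Since $2K_0\mu_-+f_0=-4k$, we obtain $J=-4kC_1C_2D_\sigma(0)$. By (\ref{s1}), $\sigma_1$ has the sign of $J$.

If instead $W$ lies in the domain of $L$, the limit in (\ref{J}) is zero, because $a<|\mu_-|$. So when $J\ne0$ there is no generalized eigenfunction at $\sigma=0$.

The exact solutions allow us to evaluate $J$. Put $I=\int\psi w\,dz$. We differentiate (\ref{lien}), (\ref{g}) along the exact family with respect to $B$ and to $A$, treating $b$ as an independent constant, and integrate against $\psi\,dz$. The terms containing the variation of $w$ drop out, since $\psi_{zz}-f\psi_z+g_w\psi=0$. This leaves
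\[
\int\psi w(3w-2A)\,dz=0,\qquad \int\psi w_z\,dz=b\int\psi w(B+w)\,dz.
\]
Therefore
\begin{equation}
\int Ew_z^2\,dz=\int\psi w_z\,dz=b\left(B+\tfrac23A\right)I=b\left(1-\tfrac13\epsilon^2\right)I. \label{I}
\end{equation}
Now $\log E=\int_0^x\epsilon(7\tau^2-3)(1+\epsilon\tau)^{-1}dx$, so $|E-1|\le C\epsilon|x|e^{C\epsilon|x|}$. Thus $I$ is positive and of exact order $\epsilon^5$. By (\ref{bal}), $\int fw_z^2dz=0$, and hence
\[
-2\int\psi w_{zz}\,dz=\int\psi fw_z\,dz=\int(E-1)fw_z^2\,dz=O(\epsilon^8).
\]
The first term of $KG$ equals $2m\kappa_0K_0^{-1}w_{zz}+O(\epsilon^6S)$, and $\psi\,dz=O(\epsilon^2ES)\,dx$. This term, and the term $3fw_z/m$, therefore contribute $O(\epsilon^8)$ to $J=\int\psi KG\,dz$. The other two terms are given by (\ref{I}) and (\ref{q}):
\[
J=2c_vbI\left[\gamma\left(1-\tfrac13\epsilon^2\right)-m^2(1-d\epsilon^2)\right]+O(\epsilon^8).
\]
Using (\ref{mb}) we arrive at
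\begin{equation}
J=2c_vbm^2I\epsilon^2(d-d_c)+O(\epsilon^8),\qquad d_c=\frac13+\frac47(\gamma+1)=\frac{12\gamma+19}{21}. \label{dc}
\end{equation}
For $d\ne d_c$ the leading term is of order $\epsilon^7$, so $\sigma_1$ has the sign of $d-d_c$. If $d>d_c$, then $\sigma_1$ is a positive eigenvalue. Its eigenfunction decays exponentially at both ends, because the other three eigenvalues of $\mathbb A$ have positive real part.

\paragraph{Linear decay.}
Let $1<d<d_c$, and fix a small $\epsilon$. Constants may now depend on $\epsilon$. In the half disc $\re\sigma\ge0$, $|\sigma|\le\sigma_0$, the matrix $\mathbb A+a$ has no imaginary eigenvalue. Hence $\partial_\xi-\mathbb A-\mathbb B$ is Fredholm of index zero from $H^1_a$ to $H^0_a$ [14]. Its kernel is spanned by $Y^+$ if $D=0$, and is trivial otherwise.

The equation $(\sigma-L)W=F$ is (\ref{ode}) with a source linear in $F$. For $F\in H^1_a$ its solutions have $Y\in H^2_a$ and $\theta\in H^3_a$. So the only spectrum of $L$ in the half disc is the algebraically simple eigenvalue $0$. By (\ref{hf}) and continuation in $\sigma$, the rest of $\re\sigma\ge0$ belongs to the resolvent set, with a uniform bound.

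By (\ref{damp}), $L-C$ is dissipative in an equivalent inner product, so $L$ generates a $C_0$ semigroup by the Lumer--Phillips theorem. On a Hilbert space such a semigroup decays exponentially if the resolvent of its generator is bounded on the right half plane [15]. Write the spectral projection at $0$ as $W\mapsto(\Psi W)\bar U'$. Then, for some $\omega>0$,
\begin{equation}
\|e^{Lt}W\|_{1,a}\le Ce^{-2\omega t}\|W\|_{1,a}\qquad\text{whenever }\Psi W=0. \label{sg}
\end{equation}

\paragraph{Nonlinear decay near the soliton.}
Let $\varrho=\|U(0)-\bar U\|_3+\|U(0)-\bar U\|_{3,a}$ be small. System (\ref{gas}) is symmetric hyperbolic--parabolic, so it has a unique local $H^3$ solution, which continues as long as $\|U-U_0\|_3$ stays small [13]. The energy estimates below are justified as usual by mollification and by bounded truncations of the weight. The same procedure shows that the $H^3_a$ norm stays finite. Put
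\[
W(\xi,t)=U(\xi+mt+\alpha(t),t)-\bar U(\xi),
\]
and fix $\alpha(t)$ by $\Psi W=0$. The implicit function theorem allows this, with $|\alpha(0)|\le C\varrho$. Then
\[
W_t=LW+\mathcal Q(W)+\dot\alpha(\bar U'+W'),\qquad \|\mathcal Q(W)\|_{1,a}\le C\|W\|_3\|W\|_{3,a}.
\]
We work on a time interval where $\|W\|_3+\|W\|_{3,a}\le\delta_2$, with $\delta_2$ small. Applying $\Psi$ gives $|\dot\alpha|\le C\|W\|_3\|W\|_{3,a}$. Duhamel's formula and (\ref{sg}) give
\begin{equation}
\|W(t)\|_{1,a}\le C\varrho e^{-2\omega t}+C\delta_2\int_0^te^{-2\omega(t-t')}\|W(t')\|_{3,a}\,dt'. \label{duh}
\end{equation}

To recover the lost derivatives, let $\tilde W=e^{\tilde a\xi}W$ with $\tilde a=0$ or $a$. Both $\tilde W$ and $\tilde W''$ solve (\ref{lin}), with $U^*=\bar U+W$ and $c=m+\dot\alpha$. The right sides come from $q(\bar U+W)-q(\bar U)$, from terms containing derivatives of $\bar U$, from the weight, and from commutators with $\partial_\xi^2$. Since $H^1\subset L^\infty$, they satisfy
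\[
\|F\|_*\le C\|\tilde W\|_2+C(\epsilon+a+\delta_2)\|\tilde W\|_3+C|\dot\alpha|,
\]
where this $C$ is independent of $\epsilon$. We add the two inequalities (\ref{damp}) and interpolate $\|\tilde W\|_2$ between $\|\tilde W\|$ and $\|\tilde W\|_3$. After decreasing $\omega$ if necessary, we obtain a functional $\mathcal E_3$, equivalent to $\|W\|_{3,\tilde a}^2$, with
\begin{equation}
\dot{\mathcal E}_3+4\omega\mathcal E_3\le C\|W\|_{0,\tilde a}^2. \label{e3}
\end{equation}
Taking $\tilde a=a$ and using (\ref{duh}) gives $\sup e^{\omega t}\|W\|_{3,a}\le C\varrho+C\delta_2\sup e^{\omega t}\|W\|_{3,a}$. Hence
\begin{equation}
\|W(t)\|_{3,a}+|\dot\alpha(t)|\le C\varrho e^{-\omega t}. \label{wd}
\end{equation}

\paragraph{The wake.}
The weighted norm does not control the disturbance left behind the soliton. Here Field's criteria are essential. The state $\hat U=U_0+W$ satisfies $\hat U_t=\mathcal N(\hat U)+\dot\alpha\hat U'+\mathcal R$, where
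\[
\mathcal R=\mathcal N(\bar U+W)-\mathcal N(\bar U)-\mathcal N(U_0+W)+\mathcal N(U_0)+\dot\alpha\bar U'.
\]
The second difference here is bilinear in the derivatives of $\bar U-U_0$ and of $W$, with smooth coefficients. The derivatives of $\bar U-U_0$ are $O(e^{a\xi})$, so $\|\mathcal R\|_1\le C\varrho e^{-\omega t}$ by (\ref{wd}).

The functionals below are invariant under translation, and $\mathcal R$ contributes at most $C\|W\|_1\|\mathcal R\|_1$ to their time derivatives. We therefore compute as if $\hat U$ solved (\ref{gas}), and restore this term at the end. In this step $w,v,T$ denote the components of $\hat U$.

The entropy $s=c_v\log T+\log V$ obeys $Ts_t=\mathcal H:=(\kappa T')'+q$. In the variables $(T,s)$ the linear part of $q$ is $-\nu_0(T-1+\beta s)$, where
\[
\nu_0=c_vN_0(\gamma-c_e^2)>0,\qquad \beta=N_0(c_e^2-1)/\nu_0>0.
\]
Thus $q=-\nu\zeta$ near $U_0$, where $\nu$ is smooth, $\zeta=T-T_e(s)$, $T_e(0)=1$ and $dT_e/ds(0)=-\beta$. Put $\mathcal D=\|W'\|^2+\|T''\|^2+\|\zeta\|^2$, and write $\simeq$ for equality up to an $L^2$ error $O(\delta_2\mathcal D^{1/2})$. Then $\mathcal H\simeq\kappa_0T''-\nu_0\zeta$. Define
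\begin{align*}
\mathcal G_0&=\int\Big(c_v(T-1)+\tfrac12v^2-w-\int_0^sT_e\Big)d\xi,\\
\mathcal G_1&=\tfrac12\int\left(p_ww'^2+v'^2+c_vT'^2/T\right)d\xi.
\end{align*}
The integrand of $\mathcal G_0$ is $\frac12(c_v(T-1)^2+v^2+w^2+\beta s^2)$ up to cubic terms. The balance laws give $\dot{\mathcal G}_0=\int\zeta\mathcal H/T$ exactly. The cancellation used for $\mathcal E_1$ gives $\dot{\mathcal G}_1=-\int T''\mathcal H/T+O(\delta_2\mathcal D)$. These combine into a square:
\begin{equation}
\frac d{dt}(\nu_0\mathcal G_0+\kappa_0\mathcal G_1)=-\|\mathcal H\|^2+O(\delta_2\mathcal D). \label{sq}
\end{equation}

To recover all of $\mathcal D$, introduce the Fourier multiplier $P=\nu_0(\nu_0-\kappa_0\partial_\xi^2)^{-1}$, for which $0\le P\le1$, and put $\Xi=T-1-P(T_e(s)-1)$. Then $(\nu_0-\kappa_0\partial_\xi^2)\Xi\simeq-\mathcal H$, so
\[
\|\Xi\|_2\le C\|\mathcal H\|+C\delta_2\mathcal D^{1/2}.
\]
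From $s'\simeq c_vT'-w'$ and $p'\simeq T'+w'$ we get
\[
T'\simeq(1+c_v\beta P)^{-1}(\Xi'+\beta Pw'),\qquad \int p'w'\ge\tfrac12\|w'\|^2-C\|\mathcal H\|^2-C\delta_2\mathcal D.
\]
The inequality holds because the multiplier acting on $w'$ is nonnegative. Since $\partial_\xi P$ is bounded, $\|T''\|\le\|\Xi''\|+C\|s'\|$. Also $\zeta$ is controlled by $\mathcal H$ and $T''$. Consequently
\[
\mathcal D\le C(\|\mathcal H\|^2+\|v'\|^2+\|w'\|^2).
\]
Finally $\|\Xi_t+pv'/c_v\|\le C\|\mathcal H\|$, which gives
\begin{align*}
\frac d{dt}\int\Xi v'&\le-\frac{\|v'\|^2}{2c_v}+C\|\mathcal H\|\mathcal D^{1/2}+C\delta_2\mathcal D,\\
\frac d{dt}\int vw'&=\|v'\|^2-\int p'w'.
\end{align*}
Take $\mathcal G=\nu_0\mathcal G_0+\kappa_0\mathcal G_1+\iota^2\int\Xi v'+\iota^3\int vw'$, with a new small $\iota$, and then take $\delta_2$ small. This functional is equivalent to $\|W\|_1^2$. Using (\ref{sq}) and restoring $\mathcal R$, we have for some $c_2>0$
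\[
\dot{\mathcal G}+c_2\mathcal D\le C\varrho e^{-\omega t}\mathcal G^{1/2}.
\]
Thus $\|W\|_1\le C\varrho$, and (\ref{e3}) with $\tilde a=0$ gives $\|W\|_3\le C\varrho$. For small $\varrho$ this and (\ref{wd}) improve the assumed bound $\delta_2$, so the solution and the estimates continue for all time. Moreover $\|W'\|^2$ is integrable in time and has a bounded derivative. It therefore tends to zero, and so does $\sup|W|^2\le\|W\|\|W'\|$.

\paragraph{Other heating functions.}
Keep $\epsilon$ and $d$ fixed, and replace $\lambda$ and $q$ by smooth functions close to them in $C^5$ near $U_0$. Since $q_T\ne0$, there is a nearby equilibrium with $V=1$, which we normalize to $U_0$. The soliton is a homoclinic orbit to a saddle of the planar equation $\Phi=0$, and $J$ is its Melnikov integral with respect to the speed. As $J\ne0$, the orbit persists at a nearby speed [14], with uniformly exponential tails.

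The stability proof used the formula (\ref{q}) only through the following facts:
\begin{itemize}
\item the smallness of $\bar U-U_0$ and of its derivatives;
\item the strict inequalities $N_0>0$ and $1<c_e^2<\gamma$;
\item the inequality $J\ne0$, and the fact that the only zero of $D$ in the compact half disc is a simple zero at $0$.
\end{itemize}
All of these persist. For the last one we use Hurwitz's theorem, together with $D(0)=0$, which follows from translation invariance. This completes the proof of the main result.

\begin{theorem}
Let $\gamma>1$, let $\lambda(T)>0$ be smooth, and let $d>1$ differ from $d_c=(12\gamma+19)/21$. For every sufficiently small $\epsilon>0$, the heating function (\ref{q}) satisfies Field's criteria (\ref{field}), and the exact soliton $\bar U$ of (\ref{sol}) with $A=\epsilon^2$ has the following properties.

\emph{(a)} If $d<d_c$, it is nonlinearly asymptotically stable. There are $a,\omega,\varrho_0,C>0$ such that, whenever
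\[
\varrho=\|U(0)-\bar U\|_{H^3}+\|e^{a\xi}(U(0)-\bar U)\|_{H^3}\le\varrho_0,
\]
the solution of (\ref{gas}) exists for all $t\ge0$. For a suitable shift $\alpha(t)$, with limit $\alpha_\infty$, the difference $W=U(\xi+mt+\alpha(t),t)-\bar U(\xi)$ satisfies
\[
\|W\|_{H^3}\le C\varrho,\qquad \|e^{a\xi}W\|_{H^3}+|\alpha(t)-\alpha_\infty|\le C\varrho e^{-\omega t},\qquad \sup_\xi|W|\to0.
\]

\emph{(b)} If $d<d_c$, every smooth pair $(\lambda,q)$ sufficiently close to the given one in $C^5$ also has a moving soliton with the stability stated in \emph{(a)}.

\emph{(c)} If $d>d_c$, the linearized equations have an exponentially growing, spatially localized mode.
\end{theorem}

The interval $1<d<d_c$ is nonempty for every $\gamma>1$. For a monatomic neutral gas, with $\lambda=\lambda_0\sqrt T$, it is $1<d<13/7$, and the quantities in (\ref{sol}) and (\ref{q}) are
\[
m^2=\frac{35}{21-32\epsilon^2},\qquad b=\frac47m^3,\qquad K=\lambda_0(m^2-1-2m^2w)\sqrt{\frac{1+m^2w}{1-w}}.
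\]

\section{Conclusions}

A thermally stable conducting gas can carry smooth solitons of finite density which recover their shape, amplitude and speed after a small disturbance. Such waves lie outside the constant pressure approximation, since they must contain both subsonic and supersonic flow. The stable solitons found here are compressions. They travel faster than sound in the undisturbed gas, so disturbances fall behind them and are then damped.

The required medium has a simple description. As $\epsilon\to0$ the equilibrium curve $q=0$ of (\ref{q}) is $p=1+\gamma w+\frac67\gamma(\gamma+1)w^2+\cdots$, while the adiabat is $p=1+\gamma w+\frac12\gamma(\gamma+1)w^2+\cdots$. The gas is thus just on the stable side of Field's isentropic threshold, and a small compression carries it across. By (\ref{ce}), $d-1$ measures the margin of stability of the background, and $d_c-1$ is the largest margin for which the small solitons (\ref{sol}) remain stable.

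These results concern one-dimensional inviscid flow. The exact solitons exist at finite amplitude, but their stability is proved only for small amplitude. The admissible heating functions form an open set, and it remains to be decided whether a given astrophysical or laboratory cooling law belongs to it.

\end{document}
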